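\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\hv}{h^{\vee}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Prim}{\operatorname{Prim}}

\title{On the uniqueness of Yangians without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. A theorem stated by Drinfeld, and proved by Gautam, Wendlandt and Xu, says that the Yangian is the only homogeneous quantization of the Lie bialgebra $\g[u]$. In this article, we drop the homogeneity hypothesis and classify all quantizations of $\g[u]$ over $\C\hh$. Each of them is a Drinfeld twist of the Yangian, and this remains true for quasi-Hopf quantizations. Their isomorphism classes correspond to the conjugacy classes of formal arcs through the vertex of an explicit finite-dimensional cone. This cone is a five-dimensional vector space for $\Lsl_2$, is defined by quadrics and cubics for $\Lsl_3$ and $\mathfrak{sp}_4$, and by quadrics in every other type. It follows that a quantization is isomorphic to the Yangian if and only if a Borel subalgebra of $\g$ lifts to primitive elements.
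\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}

\subsection{}\label{ssec:setting}
Let $\g$ be a finite-dimensional complex simple Lie algebra, with Killing form $(\cdot,\cdot)$ and corresponding Casimir tensor $\Omega$. The current algebra $\g[u]$ is a Lie bialgebra, with cobracket
\[
\delta(x)=\left[x(u)\otimes 1+1\otimes x(v),\frac{\Omega}{u-v}\right]\in(\g\otimes\g)[u,v]=\g[u]\otimes\g[u].
\]
Any other choice of invariant form is reduced to this one by rescaling $u$.

Set $K=\C\hh$. A \emph{quantization} of $(\g[u],\delta)$ is a topologically free Hopf algebra $H$ over $K$, with an identification of Hopf algebras $H/\hbar H=U(\g[u])$, such that
\begin{equation}\label{eq:limit}
\delta_H(x):=\hbar^{-1}\big(\Delta(\tilde x)-\Delta^{21}(\tilde x)\big)\bmod\hbar
\end{equation}
equals $\delta(x)$ for all $x\in\g[u]$. Here $\tilde x\in H$ is a lift of $x$, and tensor products over $K$ are always completed. The goal of this article is to determine all such quantizations.

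\subsection{The homogeneous case}
The Yangian $Y_\hbar(\g)$ is a graded Hopf algebra over $\C[\hbar]$, with $\deg\hbar=1$. It is generated by $\g$, whose elements are primitive, and by a copy $\{J(x)\}_{x\in\g}$ of the adjoint representation in degree one, which lifts $\g u$ and satisfies
\begin{equation}\label{eq:DeltaJ}
\Delta(J(x))=\square(J(x))+\frac{\hbar}{2}[x\otimes1,\Omega],\qquad\text{where }\ \square(y)=y\otimes1+1\otimes y.
\end{equation}
Its $\hbar$-adic completion $Y$ is a quantization of $(\g[u],\delta)$; see \cite[\S5.3]{GWX} for references. One defines a \emph{homogeneous} quantization as in Section \ref{ssec:setting}, but with torsion free $\mathbb N$-graded Hopf algebras over $\C[\hbar]$ and a graded identification modulo $\hbar$. The following statement is part of \cite[Thm.~2]{Dr85}. Its proof is due to Gautam, Wendlandt and Xu \cite[Thm.~1.3]{GWX}, who derive defining relations along the way.

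\begin{thm}\label{thm:GWX}
Every homogeneous quantization of $(\g[u],\delta)$ is isomorphic to $Y_\hbar(\g)$ as a graded Hopf algebra.
\end{thm}

\subsection{Main results I: uniqueness up to twist}
A \emph{Drinfeld twist} of $Y$ is an element $F\in1+\hbar Y^{\otimes2}$ with $(\varepsilon\otimes\Id)F=(\Id\otimes\varepsilon)F=1$ and
\[
(F\otimes1)(\Delta\otimes\Id)(F)=(1\otimes F)(\Id\otimes\Delta)(F).
\]
The algebra $Y$ with coproduct $F\Delta(\cdot)F^{-1}$ is then a Hopf algebra $Y^F$. It is a quantization of $(\g[u],\delta)$ if $F\equiv1\bmod\hbar^2$. Our first result says that there are no others.

\begin{thm}\label{thm:twist}
Let $H$ be any quantization of $(\g[u],\delta)$. Then there is a Drinfeld twist $F\equiv1\bmod\hbar^2$ of $Y$ and an isomorphism of Hopf algebras $H\to Y^F$ which is the identity modulo $\hbar$.
\end{thm}

In particular, the algebra presentation of \cite[Thm.~1.3]{GWX} holds, $\hbar$-adically, for every quantization. We prove a more general statement in Theorem \ref{thm:quasi}, which allows quasi-Hopf algebras and the cobracket of an arbitrary rational $r$-matrix.

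\subsection{Main results II: classification}\label{ssec:cone}
Let $\beta:\g\otimes\g\to\g$ be the Lie bracket, and let $C\in U(\g)$ be the Casimir element, which acts as $1$ on $\g$. We give $\g\otimes\g$ the commutative product
\[
(a\otimes b)*(a'\otimes b')=[a,a']\otimes[b,b'],
\]
and we also view $a\otimes b$ as the operator $y\mapsto(b,y)a$ on $\g$. Set
\[
V=\begin{cases}\Ker(\beta:\wedge^2\g\to\g)&\text{if }\g\ncong\Lsl_2,\\
\text{the five-dimensional submodule of }\mathrm{Sym}^2(\g)&\text{if }\g\cong\Lsl_2.\end{cases}
\]
For a commutative $\C$-algebra $R$, we define $M(R)\subset V\otimes R$ as follows. If $\g\cong\Lsl_2$, then $M(R)=V\otimes R$. Otherwise, $M(R)$ consists of those $p$ such that, for all \emph{pairwise commuting} $x,y,z\in\g$,
\begin{equation}\label{eq:quadric}
(x,[py,pz])+(y,[pz,px])+(z,[px,py])=0
\end{equation}
and, only when $\g$ is $\Lsl_3$ or $\mathfrak{sp}_4$,
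\begin{equation}\label{eq:cubic}
(z,[sx,py]+[px,sy])=(sz,[px,y]+[x,py]),\qquad s:=(3-C)^{-1}(p*p).
\end{equation}
The inverse exists by Lemma \ref{lem:casimir}. These equations are homogeneous in $p$, so $M$ is a cone. We write
\[
M_\hbar=\{p\in M(K):p\equiv0\bmod\hbar\}\qquad\text{and}\qquad G_\hbar=\Aut_K(\g\hh).
\]
Finally, for a quantization $H$, let $\fk(H)\subset\g[u]$ be the reduction modulo $\hbar$ of its Lie algebra $\Prim(H)$ of primitive elements.

\begin{thm}\label{thm:main}
The set $M_\hbar$ is stable under $G_\hbar$, and there is a family $\{H_p\}_{p\in M_\hbar}$ of quantizations of $(\g[u],\delta)$, with $H_0\cong Y$, having the following properties.
\begin{enumerate}
\item Every quantization is isomorphic to some $H_p$, by an isomorphism which is the identity modulo $\hbar$.
\item $H_p$ and $H_q$ are isomorphic Hopf algebras over $K$ if and only if $q\in G_\hbar\cdot p$. Moreover, $\Aut(H_p)\cong\operatorname{Stab}_{G_\hbar}(p)\times(K,+)$.
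\item $\fk(H_p)$ is the reduction modulo $\hbar$ of $\{x\in\g\hh:x\cdot p=0\}$.
\end{enumerate}
\end{thm}

For example, the quantizations of $\Lsl_2[u]$ are classified by the traceless symmetric $3\times3$ matrices with entries in $\hbar K$, up to conjugation by $SO_3(K)$. The theorem also shows exactly how much symmetry is needed to single out the Yangian.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Let $\fk\subset\g$ be a subspace. All quantizations $H$ with $\fk\subset\fk(H)$ are isomorphic to $Y$ if and only if $\fk$ annihilates no nonzero point of $M(\C)$.
\item A quantization $H$ is isomorphic to $Y$ if and only if $\fk(H)$ contains a Borel subalgebra of $\g$.
\item For each $\g$, there are uncountably many pairwise non-isomorphic quantizations of $(\g[u],\delta)$.
\end{enumerate}
\end{cor}

The degree zero part of a homogeneous quantization is $U(\g)$, so part (2) applies to its completion. We recover Theorem \ref{thm:GWX} from this in Section \ref{ssec:concluding}.

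\subsection{Outline of proof}
In Section \ref{sec:twist}, we compare $H$ with $Y$ one order of $\hbar$ at a time. Up to twists and changes of basis, the difference at each order is a polynomial vector field on the line. A change of the coordinate $u$, made one order earlier, removes it because every polynomial has an antiderivative.

For Theorem \ref{thm:main}, we use the Etingof--Kazhdan equivalence \cite{EK} to pass to formal deformations of $(\g[u],\delta)$. In Section \ref{sec:classification}, these are shown to come from normalized solutions of the classical Yang--Baxter equation. Such solutions are determined in Section \ref{sec:cone}. One contraction of the equation is a recursion which produces a series $r^p$ from each $p\in V$. We show that the Yang--Baxter defect of $r^p$ satisfies a system of Knizhnik--Zamolodchikov type. Its lowest term is therefore an eigenvector of $C$, and eigenvalue bounds reduce the whole equation to \eqref{eq:quadric} and \eqref{eq:cubic}.

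\subsection{Remarks}
It is well known that twisting produces new quantizations \cite{Re,KST}; our contribution is to show that all of them arise in this way, and to classify them. Quantization functors are known to be compatible with twists \cite{Ha,EH}. Hence twist equivalent cobrackets on $\g[u]$ have \emph{some} twist equivalent quantizations, as noted in \cite[\S7]{MSZ}. Combined with Proposition \ref{pr:classical}, that compatibility offers another route to twist equivalence in the Hopf case. Our proof of Theorem \ref{thm:twist} uses no quantization functor. Uniqueness results in graded settings have also been obtained for cotangent Lie algebras \cite{AN} and for twisted Yangians \cite{Lu}.

Several ingredients are borrowed. The order by order use of Cartier's theorem and Whitehead's lemmas follows \cite[\S3]{Dr90} and \cite{GWX}. Lemmas \ref{lem:cocycle} and \ref{lem:rigid} are variants of known results on current algebras; see \cite{MSZ,AMS} and \cite{LR}, respectively. Contracting the Yang--Baxter equation along a diagonal, in order to show that a solution depends only on $u-v$, is an idea of Belavin and Drinfeld \cite{BD83}. Commuting triples enter through a theorem of Kostant \cite{Ko}, and the eigenvalue in \eqref{eq:eigen} is the one suggested by the homology computations of Garland and Lepowsky \cite{GL}.

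\section{Casimir operators and current algebras}

This section collects the facts about $\g$ and $\fa:=\g[u]$ used later on. We regard exterior powers as spaces of skew-symmetric tensors. Whitehead's lemmas will be applied to direct sums and products of finite-dimensional $\g$-modules.

\subsection{Eigenvalues of the Casimir element}
Let $\theta$ be the highest root of $\g$ and $\hv$ its dual Coxeter number, so that $(\theta,\theta)=1/\hv$. Recall that $\hv=2$ for $\Lsl_2$, that $\hv=3$ for $\Lsl_3$ and $\mathfrak{sp}_4$, and that $\hv\geq4$ otherwise. On $\g\otimes\g$ we have
\begin{equation}\label{eq:Omega-star}
2\,\Omega*T=(C-2)T.
\end{equation}

\begin{lem}\label{lem:casimir}
\leavevmode
\begin{enumerate}
\item $C$ acts as $2$ on $\Ker(\beta:\wedge^2\g\to\g)$.
\item The eigenvalues of $C$ on $\g^{\otimes2}$, $\g^{\otimes3}$ and $\wedge^2\g\otimes\g$ are at most $2+2/\hv$, $3+6/\hv$ and $3+3/\hv$, respectively.
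\item Suppose that $T\in\wedge^3\g$ and $CT=3T$, or that $T\in\wedge^2\g\otimes\g$ and $CT=(3+3/\hv)T$. If $(T,x\otimes y\otimes z)=0$ for all pairwise commuting $x,y,z\in\g$, then $T=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T=a\otimes b-b\otimes a$, invariance of the form and the Jacobi identity give
\[
(\Omega*T,x\otimes y)=([a,x],[b,y])-([b,x],[a,y])=\tfrac12(\beta(T),[x,y]).
\]
With \eqref{eq:Omega-star}, this proves (1). In particular, the eigenvalues of $C$ on $\wedge^2\g$ lie in $\{1,2\}$.

Let $L(\lambda)$ be the simple module of highest weight $\lambda$, with Casimir eigenvalue $C_\lambda$. The largest eigenvalue of $C$ on $L(\lambda)\otimes\g$ is $C_\lambda+1+2(\lambda,\theta)$, and its eigenspace is the component $L(\lambda+\theta)$. Each weight $\alpha\neq\theta$ of $\g$ has $2(\alpha,\theta)\leq1/\hv$. Thus $2(\lambda,\theta)$ is at most $2/\hv$, $4/\hv$ or $3/\hv$ when $\lambda$ is a weight of $\g$, $\g^{\otimes2}$ or $\wedge^2\g$, respectively. This gives (2).

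The form is non-degenerate on each eigenspace of $C$. For (3), it therefore suffices to show that the two eigenspaces are spanned by tensors $x\wedge y\wedge z$, respectively $(x\wedge y)\otimes z$, with $x,y,z$ pairwise commuting. The first case is the instance $k=3$ of Kostant's theorem \cite{Ko}: the kernel of $C-k$ on $\wedge^k\g$ is spanned by the wedges of $k$ pairwise commuting elements.

In the second case, the eigenspace is a sum of components $L(\lambda+\theta)$, where $L(\lambda)\subset\wedge^2\g$ and $2(\lambda,\theta)=3/\hv$. A vector of weight $\lambda$ in $\wedge^2\g$ must then be a wedge of root vectors $e_\theta\wedge e_\alpha$, and these commute because $(\lambda,\theta)>(\theta,\theta)$. The component $L(\lambda+\theta)$ is spanned by the conjugates of $(e_\theta\wedge e_\alpha)\otimes e_\theta$ under the adjoint group, which have the required form.
\end{proof}

We shall also use the standard description of $\operatorname{Hom}_\g(\g\otimes\g,\g)$. It is spanned by $\beta$, unless $\g=\Lsl_n$ with $n\geq3$. In that case it is spanned by $\beta$ and the symmetric map sending $x\otimes y$ to the traceless part of $xy+yx$.

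\subsection{Cocycles of \texorpdfstring{$\g[u]$}{g[u]}}
We identify $\fa^{\otimes k}$ with $\g^{\otimes k}[u_1,\dots,u_k]$ and write $x\cdot T$ for the adjoint action. Evaluation at $k$ distinct points maps $\fa$ onto $\g^{\oplus k}$, which has no invariants in $\g^{\otimes k}$. Therefore
\begin{equation}\label{eq:noinv}
(\fa^{\otimes k})^{\fa}=0\qquad\forall\;k\geq1.
\end{equation}
For $f\in\wedge^2\fa$, let $\partial f$ be the coboundary $x\mapsto x\cdot f$. If $P\in\C[u,v]$ is symmetric, then $P\delta:\fa\to\wedge^2\fa$ is a $1$-cocycle, and
\begin{equation}\label{eq:cobound}
P\delta=\partial\Big(\frac{P(u,v)}{u-v}\,\Omega\Big)\ \text{ is a coboundary when }P(u,u)=0.
\end{equation}
We denote the bracket $\fa\otimes\fa\to\fa$ by $\beta$ as well; it sets $v=u$ and applies the bracket of $\g$. As $\beta([x\otimes1,\Omega])=x$ for $x\in\g$, we have
\begin{equation}\label{eq:contract}
\beta\big(P\delta(x)+x\cdot f\big)=P(u,u)\,\partial_ux+[x,\beta(f)]\qquad\forall\;x\in\fa.
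\end{equation}

\begin{lem}\label{lem:cocycle}
Every $1$-cocycle $c:\fa\to\wedge^2\fa$ equals $P\delta+\partial f$ for some symmetric $P\in\C[u,v]$ and some $f\in\wedge^2\fa$.
\end{lem}

\begin{proof}
By Whitehead's first lemma, we may subtract a coboundary and assume that $c(\g)=0$. Then $c$ is $\g$-equivariant, so there are polynomials $P,P_1$ with
\[
c(xu)=P(u,v)[x\otimes1,\Omega]+P_1(u,v)\kappa(x)\qquad\forall\;x\in\g.
\]
The second term is present only for $\g=\Lsl_n$, $n\geq3$, where $\kappa:\g\to\mathrm{Sym}^2(\g)$ is the transpose of the symmetric map above.

In that case, let $h,h'\in\g$ be diagonal. The cocycle identity says that $(hu)\cdot c(h'u)$ is symmetric in $h$ and $h'$, and the same is true of $P\delta$. Taking the coefficient of $E_{12}\otimes E_{21}$ in the difference, we find that
\[
(u-v)P_1(u,v)\,(h_{11}-h_{22})(h'_{11}+h'_{22})
\]
is symmetric in $h$ and $h'$. The two linear forms appearing here are independent, as $n\geq3$. Hence $P_1=0$.

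In all cases, $P$ is now symmetric, because $c(xu)$ and $[x\otimes1,\Omega]$ are skew. The cocycles $c$ and $P\delta$ agree on $\g\oplus\g u$, which generates $\fa$, so they are equal.
\end{proof}

\subsection{Rigidity of \texorpdfstring{$\g[u]$}{g[u]}}
We use the presentation of $\fa$ recorded in \cite[Thm.~2.4]{GWX}, which comes from \cite{Le,GNW}. Let $\iota:\g\to\fb$ be a homomorphism of Lie algebras and $J:\g\to\fb$ a $\g$-module map. The presentation says that $x\mapsto\iota(x)$, $xu\mapsto J(x)$ extends to a homomorphism $\fa\to\fb$, provided that
\[
[J(\h),J(\h)]=0\ \text{ if }\g\ncong\Lsl_2,\qquad[[J(e),J(f)],J(h)]=0\ \text{ if }\g\cong\Lsl_2.
\]
Here $\h$ is a Cartan subalgebra and $e,f,h$ is an $\Lsl_2$-triple.

\begin{lem}\label{lem:rigid}
Let $R$ be $\C[\hbar]/(\hbar^n)$ or $K$, and let $\fb$ be a (topologically) free Lie algebra over $R$ with $\fb/\hbar\fb=\fa$. Suppose that $\iota:\g\to\fb$ is a Lie algebra map lifting $x\mapsto x$, and that $J:\g\to\fb$ is a $\g$-module map lifting $x\mapsto xu$. Then they extend to an isomorphism $\fa\,\widehat\otimes\,R\to\fb$. For $R=\C[\hbar]/(\hbar^2)$, such $\iota$ and $J$ always exist.
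\end{lem}

\begin{proof}
It suffices to check the relation above, since the resulting map is the identity modulo $\hbar$. For this we may assume $R=\C[\hbar]/(\hbar^n)$. By Whitehead's first lemma, the $\hbar$-adic filtration of the $\g$-module $\fb$ splits, so $\fb$ is a direct sum of copies of $\g$. Every $\g$-module map $\wedge^2\g\to\fb$ thus factors through $\beta$. Hence
\[
[J(x),J(y)]=J_2([x,y])
\]
for a $\g$-module map $J_2$, and $[J(\h),J(\h)]=0$. If $\g\cong\Lsl_2$, then $x\otimes y\mapsto[J_2(x),J(y)]$ also factors through $\beta$, so $[J_2(h),J(h)]=0$, as required. The last assertion follows from Whitehead's second lemma for $\iota$, and from his first for $J$.
\end{proof}

\section{Arbitrary quantization: twists}\label{sec:twist}

The goal of this section is to prove Theorem \ref{thm:twist}. We work with quasi-bialgebras, since the twists used at intermediate stages need not satisfy the cocycle identity.

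\subsection{Deformations of \texorpdfstring{$U(\g[u])$}{U(g[u])}}
Recall from \cite{Dr90} that a quasi-bialgebra is defined like a bialgebra, except that coassociativity is replaced by
\[
(\Id\otimes\Delta)\Delta(y)=\Phi\,(\Delta\otimes\Id)\Delta(y)\,\Phi^{-1}.
\]
The invertible element $\Phi$ satisfies the pentagon identity, and is sent to $1$ by the counit in each factor. If $F$ is invertible and $(\varepsilon\otimes\Id)F=(\Id\otimes\varepsilon)F=1$, then the \emph{twist} $H^F$ is the same algebra with
\[
\Delta^F=F\Delta(\cdot)F^{-1},\qquad\Phi^F=(1\otimes F)(\Id\otimes\Delta)(F)\,\Phi\,(\Delta\otimes\Id)(F^{-1})(F^{-1}\otimes1).
\]
Set $U=U(\fa)$. A \emph{deformation} of $U$ is a topologically free quasi-bialgebra $H$ over $K$ whose reduction modulo $\hbar$ is identified with $U$, with $\Phi\equiv1$. We define $\delta_H$ by \eqref{eq:limit}.

\begin{thm}\label{thm:quasi}
Let $H$ be a deformation of $U$ with $\Phi\equiv1\bmod\hbar^2$ and $\delta_H=\delta+\partial f$ for some $f\in\wedge^2\fa$. Then there is $F\in1+\hbar Y^{\otimes2}$ and an isomorphism of quasi-bialgebras $H\to Y^F$ which is the identity modulo $\hbar$. If $f=0$, one can take $F\equiv1\bmod\hbar^2$.
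\end{thm}

When $H$ is a Hopf algebra, the equation $\Phi^F=1$ says that $F$ is a Drinfeld twist. Theorem \ref{thm:twist} is thus a special case.

\subsection{First order deformations}
Let $\Delta_0$ be the coproduct of $U$ and let $U_+=\Ker(\varepsilon)$. The cobar differential on $U_+^{\otimes k}$ is
\[
dT=1\otimes T+\sum_{i=1}^k(-1)^i(\Id^{\otimes i-1}\otimes\Delta_0\otimes\Id^{\otimes k-i})(T)+(-1)^{k+1}T\otimes1.
\]
Let $\Alt$ be the projection onto skew-symmetric tensors. Cartier's theorem \cite[Thm.~XVIII.7.1]{Ka} says that $\Alt$ maps the $k$-cocycles onto $\wedge^k\fa$, with kernel the coboundaries. It applies here because $U\cong\mathrm{Sym}(\fa)$ is a directed union of symmetric coalgebras on finite-dimensional spaces.

Consider a quasi-bialgebra structure $B$ on $U[\epsilon]$, where $\epsilon^2=0$, with the unit and counit of $U$ and with product, coproduct and associator
\[
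m_0+\epsilon\mu,\qquad\Delta_0+\epsilon\eta,\qquad1+\epsilon\phi.
\]
For $x\in\fa$, set $c(x)=\eta(x)-\eta^{21}(x)$.

\begin{lem}\label{lem:first}
\leavevmode
\begin{enumerate}
\item After a twist by $1+\epsilon T$, for a suitable $T\in U_+^{\otimes2}$, one has $\phi=0$.
\item If $\phi=0$, then $c$ is a $1$-cocycle $\fa\to\wedge^2\fa$. A twist by $1+\frac\epsilon2f$, with $f\in\wedge^2\fa$, keeps $\phi=0$ and replaces $c$ by $c-\partial f$.
\item If $\phi=0$ and $c=0$, then there is an isomorphism $\Id+\epsilon\gamma$ from $B$ to the undeformed bialgebra $U[\epsilon]$.
\end{enumerate}
\end{lem}

\begin{proof}
The pentagon identity and quasi-coassociativity give
\[
d\phi=0\qquad\text{and}\qquad d(\eta(x))=-x\cdot\phi\quad\forall\;x\in\fa.
\]
A twist by $1+\epsilon T$ replaces $\phi$ by $\phi+dT$ and $\eta(x)$ by $\eta(x)-x\cdot T$. By the displayed equations, $\Alt(\phi)$ is an invariant element of $\wedge^3\fa$. It vanishes by \eqref{eq:noinv}, so $\phi$ is a coboundary. This proves (1).

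If $\phi=0$, then $\eta(x)$ is a cobar cocycle, and $c(x)=2\Alt(\eta(x))\in\wedge^2\fa$. Applying $\Delta-\Delta^{21}$ to the commutator of $x,y\in\fa$ in $B$ gives $c([x,y])=x\cdot c(y)-y\cdot c(x)$. The rest of (2) follows from $df=0$.

If also $c=0$, then $\eta(x)=d(\psi(x))$ for some $\psi(x)\in U_+$, and $x+\epsilon\psi(x)$ is primitive in $B$. Thus $\Prim(B)$ maps onto $\fa$ with kernel $\epsilon\fa$, so it is free over $\C[\epsilon]$ with reduction $\fa$. Lemma \ref{lem:rigid} provides a Lie algebra map $\fa\to\Prim(B)$ lifting the identity. It extends to a bialgebra map $U[\epsilon]\to B$ which is the identity modulo $\epsilon$. The inverse of this map is as in (3).
\end{proof}

\subsection{Changes of coordinate}\label{ssec:coordinate}
We realize $H$ and $Y$ on the module $U\hh$, with undeformed unit and counit. If $g$ is a $K$-linear automorphism of $U\hh$ which preserves $1$ and $\varepsilon$, we write $g\cdot H$ for the structure transported along $g$.

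Suppose that $H\equiv Y\bmod\hbar^n$ for some $n\geq1$, meaning that their products, coproducts and associators are congruent. Let $(\mu,\eta,\phi)$ be the coefficients of $\hbar^n$ in the three differences. Subtracting the axioms for $Y$ from those for $H$, modulo $\hbar^{n+1}$, shows that this triple defines a first order deformation. We call it the \emph{discrepancy} of $H$. Twisting $H$ by $1+\hbar^nT$, or transporting it along $\Id+\hbar^n\gamma$, acts on the discrepancy as $1+\epsilon T$, or $\Id+\epsilon\gamma$, does.

There is a third operation. For $\zeta\in\C[u]$, let $E$ be the derivation of $U$ extending the derivation $\zeta(u)\partial_u$ of $\fa$, and put
\[
Z(u,v)=\frac{\zeta(u)-\zeta(v)}{u-v}.
\]

\begin{lem}\label{lem:coordinate}
Suppose that $n\geq2$ and $\phi=0$, and let $g=\exp(\hbar^{n-1}E)$. Then $g\cdot H\equiv Y\bmod\hbar^n$. The discrepancy of $g\cdot H$ has $\phi=0$, and its cocycle is $c-Z\delta$.
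\end{lem}

\begin{proof}
Write the product and coproduct of $H$ as $\sum\hbar^km_k$ and $\sum\hbar^k\Delta_k$. Since $E$ is a derivation and a coderivation of $U$, transport along $g$ fixes $m_0$ and $\Delta_0$. It therefore changes the product and coproduct only in orders $\geq n$, and it preserves the congruence $\Phi\equiv1\bmod\hbar^{n+1}$.

The change in $\Delta_n$ is $\square(E)\circ\Delta_1-\Delta_1\circ E$, where $\square(E)=E\otimes\Id+\Id\otimes E$. As $n\geq2$, we have $\Delta_1-\Delta_1^{21}=\delta$ on $\fa$. So the change in $c$ is the cocycle $\square(E)\circ\delta-\delta\circ E$. It vanishes on $\g$, and for $x\in\g$ it sends $xu$ to $-\delta(x\zeta(u))=-Z\delta(xu)$. Hence it equals $-Z\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quasi}}
We have $H\equiv Y\bmod\hbar$, and the discrepancy has $\phi=0$ and $c=\partial f$. By parts (2) and (3) of Lemma \ref{lem:first}, a twist by $1+\frac\hbar2f$ followed by a transport along some $\Id+\hbar\gamma$ gives $H\equiv Y\bmod\hbar^2$.

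Assume now that $H\equiv Y\bmod\hbar^n$ with $n\geq2$. We modify $H$ in four steps.
\begin{enumerate}
\item Twist by some $1+\hbar^nT$ so that $\phi=0$.
\item Use Lemma \ref{lem:cocycle} to write $c=P\delta+\partial f_1$. Choose $\zeta\in\C[u]$ with $\zeta'(u)=P(u,u)$, and apply Lemma \ref{lem:coordinate}. Since $P-Z$ vanishes on the diagonal, the new cocycle is a coboundary $\partial f_2$, by \eqref{eq:cobound}.
\item Twist by $1+\frac12\hbar^nf_2$, so that $\phi=0$ and $c=0$.
\item Transport along $\Id+\hbar^n\gamma$, with $\gamma$ as in Lemma \ref{lem:first}(3).
\end{enumerate}
The discrepancy is now zero, that is, $H\equiv Y\bmod\hbar^{n+1}$.

In terms of the original $H$, the structure obtained at the end of stage $n$ has the form $g_n\cdot H^{F_n}$. By construction, $g_n\equiv g_{n-1}\bmod\hbar^{n-1}$ and $F_n\equiv F_{n-1}\bmod\hbar^n$ for $n\geq2$. Both sequences converge, and their limits satisfy $g_\infty\cdot H^{F_\infty}=Y$ and $g_\infty\equiv\Id\bmod\hbar$. Thus $g_\infty$ is an isomorphism $H\to Y^F$, where $F=(g_\infty\otimes g_\infty)(F_\infty^{-1})$. If $f=0$, then $F_1=1$, and so $F\equiv1\bmod\hbar^2$.\qed

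\section{Arbitrary quantization: parameters}\label{sec:cone}

In this section, we identify the cone $M$ of Section \ref{ssec:cone} with a space of solutions of the classical Yang--Baxter equation. Throughout, $R$ is a commutative $\C$-algebra, and we compute in power series rings over $R$ with the differences of the variables inverted.

\subsection{Normalized \texorpdfstring{$r$}{r}-matrices}\label{ssec:normalized}
A \emph{normalized series} is an expression
\[
r(u,v)=\frac{\Omega}{u-v}+f(u,v),\qquad f\in\g^{\otimes2}\otimes R[\![u,v]\!],
\]
such that $f^{21}(v,u)=-f(u,v)$ and $\beta(f(u,u))=0$. Let $r_{ij}$ denote $r(u_i,u_j)$ placed in the tensor factors $i$ and $j$, so that $r_{ji}=-r_{ij}$. The Yang--Baxter defect of $r$ is
\begin{equation}\label{eq:Psi}
\Psi=\Psi_{123}=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\sum_{\mathrm{cyc}}[r_{12},r_{13}].
\end{equation}
It is skew under simultaneous permutations of the factors and the variables. Since $\Omega/(u-v)$ has defect zero,
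\begin{equation}\label{eq:Psi-f}
\Psi=\sum_{\mathrm{cyc}}\left(\frac{[\Omega_{12},f_{13}+f_{23}]}{u_1-u_2}+[f_{12},f_{13}]\right).
\end{equation}
The numerator vanishes at $u_1=u_2$. Hence $\Psi$ is a power series, and it is a polynomial when $f$ is.

Next, given $p\in V\otimes R$, we define $p_k\in\g^{\otimes2}\otimes R$ by the equations
\begin{equation}\label{eq:recursion}
(k+2-C)p_k=\sum_{i+j=k-1}p_i*p_j\qquad(k\geq0),
\end{equation}
together with the following initial values.
\begin{itemize}
\item If $\g\ncong\Lsl_2$, set $p_0=p$. By Lemma \ref{lem:casimir}, the equation for $k=0$ holds, and $k+2-C$ is invertible for $k\geq1$. Thus $p_k$ is well defined and homogeneous of degree $k+1$ in $p$. The element $s$ in \eqref{eq:cubic} is $p_1$.
\item If $\g\cong\Lsl_2$, set $p_0=0$ and $p_1=p$. The eigenvalues of $C$ on $\g^{\otimes2}$ are $0,1,3$, and $V=\Ker(C-3)$, so again $p_k$ is well defined. It is zero for even $k$, and homogeneous of degree $(k+1)/2$ in $p$ for odd $k$.
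\end{itemize}
By induction, $p_k^{21}=(-1)^{k+1}p_k$. We thus obtain a normalized series
\[
r^p(u,v)=\frac{\Omega}{u-v}+\sum_{k\geq0}p_k(u-v)^k.
\]

\begin{thm}\label{thm:cone}
The map $p\mapsto r^p$ is a bijection from $M(R)$ onto the set of normalized series with $\Psi=0$.
\end{thm}

The proof takes up the next three subsections.

\subsection{Proof of Theorem \ref{thm:cone} I}
Let $\beta_{ij}$ be the operation which sets $u_i=u_j$ and applies the Lie bracket to the factors $i$ and $j$. Let $r$ be normalized, and let $x(u)$ be $\g$-valued, possibly depending on further variables. The computation giving \eqref{eq:contract} shows that
\begin{equation}\label{eq:contract2}
\beta_{12}\big[r_{12},\,x(u_1)\otimes1+1\otimes x(u_2)\big]=-\partial_ux.
\end{equation}

\begin{lem}\label{lem:ode}
A normalized series $r$ satisfies $\beta_{12}(\Psi)=0$ if and only if $r=r^p$ for some $p\in V\otimes R$.
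\end{lem}

\begin{proof}
Write $\Psi=[r_{12},r_{13}+r_{23}]+[r_{13},r_{23}]$. By \eqref{eq:contract2}, $\beta_{12}$ sends the first term to $-\partial_ur$, and by definition it sends the second to $r*r$. So $\beta_{12}(\Psi)=0$ is equivalent to
\begin{equation}\label{eq:ode}
\partial_ur(u,v)=r(u,v)*r(u,v).
\end{equation}
Suppose this holds. Exchanging the two factors and the two variables gives $\partial_vr=-r*r$. Hence $(\partial_u+\partial_v)r=0$, and $f=\sum_kp_k(u-v)^k$ for some tensors $p_k$.

For a series of this form, \eqref{eq:ode} is equivalent to \eqref{eq:recursion}. Indeed, by \eqref{eq:Omega-star} the coefficients of $(u-v)^{-2}$ agree, and those of $(u-v)^{k-1}$ give $kp_k=(C-2)p_k+\sum_{i+j=k-1}p_i*p_j$. Since $r$ is normalized, $p_0$ is skew and $\beta(p_0)=0$. For $\g\ncong\Lsl_2$, this says that $p_0\in V\otimes R$. For $\g\cong\Lsl_2$, it says that $p_0=0$, and then \eqref{eq:recursion} gives $p_1\in V\otimes R$. Both implications follow.
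\end{proof}

\subsection{Proof of Theorem \ref{thm:cone} II}
It remains to decide when the defect of $r^p$ vanishes. We write $r_{ij}*\Psi$ for the action of $r(u_i,u_j)$ on the factors $i$ and $j$ of $\Psi$ through $\ad\otimes\ad$.

\begin{prop}\label{pr:KZ}
For every $p\in V\otimes R$, the defect $\Psi$ of $r=r^p$ satisfies
\begin{equation}\label{eq:KZ}
\frac{\partial\Psi}{\partial u_i}=2\sum_{j\neq i}r_{ij}*\Psi\qquad(i=1,2,3).
\end{equation}
Consequently, if $\Psi$ has no terms of degree less than $m$ in $u_1,u_2,u_3$, then its component $\Psi^{(m)}$ of degree $m$ satisfies
\begin{equation}\label{eq:eigen}
C\,\Psi^{(m)}=(m+3)\Psi^{(m)}.
\end{equation}
\end{prop}

\begin{proof}
We start from the following identity in four factors, numbered $0$ to $3$:
\begin{equation}\label{eq:bianchi}
\begin{aligned}
0={}&[r_{01}+r_{02}+r_{03},\Psi_{123}]-[r_{10}+r_{12}+r_{13},\Psi_{023}]\\
&+[r_{20}+r_{21}+r_{23},\Psi_{013}]-[r_{30}+r_{31}+r_{32},\Psi_{012}].
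\end{aligned}
\end{equation}
To verify it, expand the right-hand side. In each double commutator, the three pairs of indices are the edges of a tree on $\{0,1,2,3\}$, and each tree contributes one term for each of its leaves. The expression is skew under permutations of the indices, so it is enough to consider the star centred at $0$ and the path with edges $01,12,23$. These contribute
\begin{gather*}
[r_{01},[r_{02},r_{03}]]+[r_{02},[r_{03},r_{01}]]+[r_{03},[r_{01},r_{02}]]\\
\text{and}\qquad[r_{01},[r_{12},r_{23}]]+[r_{23},[r_{01},r_{12}]].
\end{gather*}
Both vanish by the Jacobi identity, the second because $[r_{01},r_{23}]=0$.

Now apply $\beta_{01}$ to \eqref{eq:bianchi}, and call the merged factor $1$. There are three groups of terms.
\begin{itemize}
\item The terms $[r_{01},\Psi_{023}+\Psi_{123}]$ give $-\partial\Psi/\partial u_1$, by \eqref{eq:contract2}.
\item For $j=2,3$, each of $[r_{0j},\Psi_{123}]$ and $-[r_{1j},\Psi_{023}]$ gives $r_{1j}*\Psi$.
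\item Since the bracket is $\g$-equivariant, the second line of \eqref{eq:bianchi} gives
\[
[r_{21}+r_{23},\beta_{01}(\Psi_{013})]-[r_{31}+r_{32},\beta_{01}(\Psi_{012})],
\]
which is zero by Lemma \ref{lem:ode}.
\end{itemize}
This proves \eqref{eq:KZ} for $i=1$, and the other cases follow by symmetry. Multiplying by $u_i$ and summing, we get
\[
\sum_iu_i\frac{\partial\Psi}{\partial u_i}=2\sum_{i<j}(u_i-u_j)\,r_{ij}*\Psi.
\]
In degree $m$, this reads $m\Psi^{(m)}=2\sum_{i<j}\Omega_{ij}*\Psi^{(m)}=(C-3)\Psi^{(m)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone} III}
Let $\Psi$ be the defect of $r^p$. By Lemma \ref{lem:ode}, we must show that $\Psi=0$ if and only if $p\in M(R)$. Whenever $\Psi\neq0$, we let $m$ be its lowest degree.

Suppose first that $\g\cong\Lsl_2$ and $\Psi\neq0$. The eigenvalues of $C$ on $\g^{\otimes3}$ are $0,1,3,6$, so \eqref{eq:eigen} gives $m\in\{0,3\}$. As $r^p$ is an odd function of $u-v$, the series $\Psi$ is even, and so $m=0$. But $C$ acts as zero on $\wedge^3\g$, contradicting \eqref{eq:eigen}. Hence $\Psi=0$ for all $p$.

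Now let $\g\ncong\Lsl_2$, and let $x,y,z\in\g$ commute pairwise. The terms of \eqref{eq:Psi-f} involving $\Omega$ are orthogonal to $x\otimes y\otimes z$. For instance, $[\Omega_{12},f_{13}]$ pairs with it to give $([x,y],f(u_1,u_3)z)=0$. Therefore
\[
(\Psi,x\otimes y\otimes z)=\sum_{\mathrm{cyc}}\big(x,[f(u_1,u_2)y,f(u_1,u_3)z]\big),
\]
where the pairs $(x,u_1)$, $(y,u_2)$, $(z,u_3)$ are permuted cyclically. Substitute $f=p+(u-v)s+\cdots$. The constant term is the left-hand side of \eqref{eq:quadric}. The coefficient of the monomial $u_3$ is
\[
-(x,[py,sz])-(y,[sz,px])+(z,[sx,py]+[px,sy]),
\]
which is the difference of the two sides of \eqref{eq:cubic}. Thus $\Psi=0$ implies $p\in M(R)$.

Conversely, let $p\in M(R)$ and suppose that $\Psi\neq0$. We apply Lemma \ref{lem:casimir} coefficientwise, in a $\C$-basis of $R$. By \eqref{eq:eigen}, we have $m\leq6/\hv\leq2$.

If $m=0$, then $\Psi^{(0)}$ lies in the $3$-eigenspace of $C$ on $\wedge^3\g\otimes R$. It vanishes by \eqref{eq:quadric} and Lemma \ref{lem:casimir}(3), a contradiction.

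So $m\in\{1,2\}$. In a monomial of this degree, two of the three variables have the same exponent. Since $\Psi$ is skew, each coefficient of $\Psi^{(m)}$ therefore lies in a copy of $\wedge^2\g\otimes\g\otimes R$. Then \eqref{eq:eigen} forces $m\leq3/\hv$, so that $m=1$ and $\hv=3$. In this case \eqref{eq:cubic} is among the equations of $M$, and Lemma \ref{lem:casimir}(3) shows that the coefficient of $u_3$ in $\Psi^{(1)}$ is zero. By skew-symmetry $\Psi^{(1)}=0$, which is again a contradiction.\qed

\section{Classification of quantizations}\label{sec:classification}

We now use Theorem \ref{thm:cone} to classify the formal deformations of $(\fa,\delta)$, and deduce Theorem \ref{thm:main} and its corollary.

\subsection{The Lie bialgebras \texorpdfstring{$\fa_p$}{a(p)}}
Let $r=\Omega/(u-v)+f$ be a normalized series over $K$ with $f\in(\wedge^2\fa)\hh$. Then $\delta_r:=\delta+\partial f$ is a $1$-cocycle on $\fa\hh$, given by $\delta_r(x)=x\cdot r$. Writing $T=x\cdot r$, we have the familiar identity
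\[
\sum_{\mathrm{cyc}}(\delta_r\otimes\Id)\delta_r(x)=\sum_{\mathrm{cyc}}[T_{13}+T_{23},r_{12}]=-x\cdot\Psi.
\]
Here $\Psi\in\fa^{\otimes3}\hh$, by \eqref{eq:Psi-f}. By \eqref{eq:noinv}, $\delta_r$ therefore satisfies the co-Jacobi identity if and only if $\Psi=0$.

If $p\in M_\hbar$, then the $p_k$ are divisible by $\hbar$ and tend to zero $\hbar$-adically, by their homogeneity. The regular part of $r^p$ thus lies in $\hbar(\wedge^2\fa)\hh$. By Theorem \ref{thm:cone},
\[
\fa_p:=(\fa\hh,\delta_{r^p})
\]
is a Lie bialgebra over $K$ which reduces to $(\fa,\delta)$.

An element $\sigma\in G_\hbar$ preserves $\Omega$, $C$ and $*$, so $\sigma(r^p)=r^{\sigma p}$. Hence $\sigma$ preserves $M_\hbar$ and defines an isomorphism $\fa_p\to\fa_{\sigma p}$. Since $r^p$ depends only on $u-v$, the translations $\tau_a:x(u)\mapsto x(u+a)$, for $a\in K$, are automorphisms of $\fa_p$.

\begin{prop}\label{pr:classical}
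\leavevmode
\begin{enumerate}
\item Let $\fb$ be a topologically free Lie bialgebra over $K$ whose reduction is $(\fa,\delta)$. Then there is $p\in M_\hbar$ and an isomorphism $\fa_p\to\fb$ which is the identity modulo $\hbar$.
\item The isomorphisms $\fa_p\to\fa_q$ are the maps $\sigma\tau_a$ with $a\in K$, $\sigma\in G_\hbar$ and $\sigma p=q$.
\item The kernel of the cobracket of $\fa_p$ is $\{x\in\g\hh:x\cdot p=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In any Lie bialgebra, the composite $D$ of the cobracket and the bracket is a derivation, by the cocycle identity. It commutes with all morphisms. For $\fa$ and for $\fa_p$, we have $D=\partial_u$ by \eqref{eq:contract}.

(1) The reduction $\partial_u$ of $D:\fb\to\fb$ is surjective, so $D$ has a $K$-linear right inverse. The subalgebra $\Ker(D)$ is therefore a direct summand of the module $\fb$, with reduction $\Ker(\partial_u)=\g$. By Whitehead's second lemma, there is an isomorphism $\iota:\g\hh\to\Ker(D)$ lifting the identity.

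The surjection $D$ is $\g$-equivariant, with kernel $\g\hh$. By Whitehead's first lemma, there is a $\g$-module map $J:\g\to\fb$ with $DJ=\iota$. By Schur's lemma, $J(x)\equiv xu+\lambda x\bmod\hbar$ for some $\lambda\in\C$, and we replace $J$ by $J-\lambda\iota$. Lemma \ref{lem:rigid} now identifies the Lie algebra $\fb$ with $\fa\hh$. Under this identification $D=\partial_u$, because these derivations agree on generators.

Applying Lemma \ref{lem:cocycle} to the coefficient of each power of $\hbar$, we write the cobracket as $P\delta+\partial f$, with $P\equiv1$ and $f\equiv0$ modulo $\hbar$. By \eqref{eq:contract},
\[
\partial_ux=P(u,u)\,\partial_ux+[x,\beta(f)]\qquad\forall\;x\in\fa.
\]
Taking $x\in\g$ gives $\beta(f)=0$, and then $P(u,u)=1$. Using \eqref{eq:cobound}, we absorb $(P-1)\delta$ into $\partial f$; this does not affect $\beta(f)$, since $\beta(\Omega)=0$. The cobracket is now $\delta_r$ for a normalized series $r$, whose defect vanishes by the co-Jacobi identity. By Theorem \ref{thm:cone}, $r=r^p$ with $p\in M(K)$. Finally, $p\equiv0\bmod\hbar$ because $f\equiv0$.

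(2) An isomorphism $\varphi:\fa_p\to\fa_q$ commutes with $\partial_u$, so it restricts to an automorphism $\sigma$ of $\Ker(\partial_u)=\g\hh$. The map $x\mapsto\sigma^{-1}\varphi(xu)-xu$ on $\g$ is equivariant and takes values in $\Ker(\partial_u)$. It is thus multiplication by some $a\in K$, and $\varphi=\sigma\tau_a$. It follows that $r^{\sigma p}$ and $r^q$ define the same cobracket. By \eqref{eq:noinv} they are equal, so $\sigma p=q$.

(3) An element of the kernel is killed by $D$, and so lies in $\g\hh$. Such an element acts by a derivation of $*$ which commutes with $C$. By \eqref{eq:recursion}, it annihilates $r^p$ if and only if it annihilates $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use the following result of Etingof and Kazhdan \cite[Thms.~1.2 and 2.1]{EK}. Our $Q(\fb)$ is the value of their functor on $\fb$ with its cobracket multiplied by $\hbar$.

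\begin{thm}
There is an equivalence $Q$ from the category of topologically free Lie bialgebras over $K$ to the category of topologically free Hopf algebras over $K$ whose reduction is an enveloping algebra. There is a natural identification $Q(\fb)/\hbar Q(\fb)=U(\fb/\hbar\fb)$, which makes $Q(\fb)$ a quantization of the Lie bialgebra $\fb/\hbar\fb$.
\end{thm}

Set $H_p=Q(\fa_p)$. Any quantization $H$ of $(\fa,\delta)$ is isomorphic to some $Q(\fb)$, and the reduction of this isomorphism identifies $\fb/\hbar\fb$ with $(\fa,\delta)$. Parts (1) and (2) of Theorem \ref{thm:main} therefore follow from the same parts of Proposition \ref{pr:classical}.

For (3), note that the primitive elements of $H_p$ correspond to the Hopf algebra maps $\C[t]\hh\to H_p$, where $t$ is primitive. We have $\C[t]\hh\cong Q(\mathfrak l)$ for a Lie bialgebra $\mathfrak l$ of rank one, whose bracket and cobracket are necessarily zero. The morphisms $\mathfrak l\to\fa_p$ correspond to the elements of the kernel of the cobracket. Since $Q$ is fully faithful and compatible with reduction, $\fk(H_p)$ is the reduction of that kernel. Now apply Proposition \ref{pr:classical}(3).

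It remains to identify $H_0$. Let $p\in M_\hbar$ be nonzero, and let $\bar p\in V$ be its first nonzero coefficient as a series in $\hbar$. The equations of $M$ are homogeneous, so by (3)
\begin{equation}\label{eq:leading}
\bar p\in M(\C)\setminus\{0\}\qquad\text{and}\qquad\fk(H_p)\cdot\bar p=0.
\end{equation}
Since $C$ acts on $V$ as $2$ or $3$, we have $V^\g=0$. But $\g\subset\fk(Y)$, so part (1) applied to $Y$ must give $p=0$.\qed

\subsection{Proof of Corollary \ref{cor:main}}
If $\fk$ annihilates no nonzero point of $M(\C)$ and $\fk\subset\fk(H_p)$, then $p=0$ by \eqref{eq:leading}. If instead $\fk$ annihilates some nonzero $q\in M(\C)$, then $\fk\subset\fk(H_{\hbar q})$, while $H_{\hbar q}\ncong H_0$. This proves (1).

A vector of $V$ annihilated by a Borel subalgebra is $\g$-invariant, and hence zero. Conversely, a quantization isomorphic to $Y$ has parameter $p=0$, and $\fk(H_0)=\g$. This proves (2).

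For (3), we choose $q\in M(\C)$ with $(q,q)\neq0$. This is clearly possible for $\Lsl_2$. Otherwise, take $q=h_1\otimes h_2-h_2\otimes h_1$ with $h_1,h_2\in\h$ orthonormal. By \eqref{eq:Psi-f}, the normalized series $\Omega/(u-v)+q$ has defect zero, so $q\in M(\C)$. Since $G_\hbar$ preserves the form, $H_{\lambda q}\cong H_{\lambda'q}$ with $\lambda,\lambda'\in\hbar K$ implies $\lambda'=\pm\lambda$.\qed

\subsection{Concluding remarks}\label{ssec:concluding}
We finish by relating these results to the homogeneous case and to the theory of classical $r$-matrices.
\begin{enumerate}
\item Theorem \ref{thm:GWX} is recovered as follows. Let $\mathcal H$ be a homogeneous quantization, with completion $H$. Its degree zero part is $U(\g)$, so $\g\subset\fk(H)$. By \eqref{eq:leading}, there is an isomorphism $\varphi:Y\to H$ which is the identity modulo $\hbar$. As $\fk(Y)=\fk(H)=\g$, the primitive elements on both sides are $\g\hh$. After conjugating by $e^{\hbar y}$ for a suitable $y\in\g\hh$, we may assume that $\varphi$ fixes $\g$ pointwise.

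Both $\varphi(J(x))$ and its component of degree one satisfy \eqref{eq:DeltaJ}. Their difference is primitive and equivariant in $x$, so it equals $ax$ for some $a\in\hbar K$. Precomposing $\varphi$ with the shift automorphism $J(x)\mapsto J(x)-ax$ of $Y$ gives a graded map $Y_\hbar(\g)\to\mathcal H$. It is the identity modulo $\hbar$, and hence an isomorphism.

\item Over $\C$, non-degenerate $r$-matrices are elliptic, trigonometric or rational \cite{BD82,Ab}. Theorem \ref{thm:cone} does not use this trichotomy, and it holds over any commutative $\C$-algebra. The cone $M$ is not confined to rational solutions. For example, the elliptic $r$-matrices of $\Lsl_n$ with residue $\Omega$ are normalized, being invariant under a finite group with no nonzero fixed vector in $\Lsl_n$. They thus give points $q\in M(\C)$, and the corresponding Hopf algebras $H_{\hbar q}$ are twists of $Y$.

\item We do not give a closed formula for the twist $F$, nor a list of the orbits in $M_\hbar$. The cone contains $\wedge^2\mathfrak c$ for every abelian subalgebra $\mathfrak c\subset\g$, so such a list would involve classifying these subalgebras up to conjugacy.
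\end{enumerate}

\end{document}
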